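\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rmq}[theorem]{Remark}
\numberwithin{equation}{section}

\title{An elementary classification of toric reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The toric reflection group $W(k,n,m)$ is the quotient of the group of the $(n,m)$-torus knot by the $k$-th power of a meridian. Gobet proved, using the theory of Coxeter groups, that this group and its set of reflections determine the three parameters. We give a short proof by linear algebra, which applies to abstract isomorphisms and treats finite and infinite groups together. The abelianization gives $k$, and the dimension of a space of cocycles gives $1/n+1/m$, which determines the coprime integers $n<m$. We also obtain short proofs of Gobet's realization of these groups as $J$-groups and of his description of their centers.
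\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Killing the $k$-th powers of the standard generators of the $3$-strand braid group produces the symmetric group $\mathfrak S_3$ for $k=2$, the complex reflection groups $G_4$, $G_8$, $G_{16}$ for $k=3,4,5$, and an infinite group for $k\geq 6$~\cite{Coxeter}. This braid group is the group of the trefoil knot, with meridians as standard generators. Gobet~\cite{Gobet} carried out the same construction for every torus knot and classified the resulting groups. The purpose of this note is to give an elementary proof of his classification.

\medskip

Throughout, $k,n,m$ are integers with $k\geq 2$, $2\leq n<m$ and $\gcd(n,m)=1$. We call such a triple \emph{admissible}. The associated \emph{toric reflection group} is
\begin{equation}\label{pres_W}
W(k,n,m)=\big\langle\, x_1,\dots,x_n \ \big\vert\ x_i^k=1,\ \ x_ix_{i+1}\cdots x_{i+m-1}=x_1x_2\cdots x_m\ \text{ for all } i\,\big\rangle,
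\end{equation}
with indices read modulo $n$. Without the relations $x_i^k=1$, this is a presentation of the torus knot group $G(n,m)$. A \emph{reflection} is a non-trivial element conjugate to a power of some $x_i$, and a \emph{reflection isomorphism} is a group isomorphism which matches the two sets of reflections.

\begin{theorem}[Classification]\label{thm_class}
For admissible triples $(k,n,m)$ and $(k',n',m')$, the following are equivalent:
\begin{enumerate}
\item $W(k,n,m)$ and $W(k',n',m')$ are isomorphic as abstract groups;
\item $W(k,n,m)$ and $W(k',n',m')$ are reflection isomorphic;
\item $(k,n,m)=(k',n',m')$.
\end{enumerate}
\end{theorem}

The equivalence of (2) and (3) is~\cite[Theorem 1.2]{Gobet}. It shows that $W(k,n,m)$ determines $G(n,m)$, which may therefore be called its braid group. Adding (1) is only a small gain, since Gobet uses the reflections only to recover $k$. Our contribution is the proof.

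Two other groups play a role. The \emph{parent $J$-group} of Achar and Aubert~\cite{AA} is
\begin{equation}\label{pres_G}
G=\langle\, s,t,u \mid s^k=t^n=u^m=1,\ stu=tus=ust\,\rangle .
\end{equation}
The normal closure of $s$ in $G$ is the $J$-group $J\left(\begin{smallmatrix} k&n&m\\ &n&m\end{smallmatrix}\right)$, whose reflections are by definition the $G$-conjugates of the non-trivial powers of $s$. Adding the relation $stu=1$ to~\eqref{pres_G} gives the \emph{triangle group}
\begin{equation}\label{pres_D}
\Delta=\langle\, s,t \mid s^k=t^n=(st)^m=1\,\rangle ,
\end{equation}
which is the alternating subgroup of the rank three Coxeter group with labels $k,n,m$. Put $W=W(k,n,m)$ and $c=(x_1\cdots x_m)^n=(x_1\cdots x_n)^m$. We also reprove the two structure theorems on which Gobet's classification rests~\cite[Theorems 1.1, 1.4 and 3.3]{Gobet}.

\begin{theorem}[Relation with $J$-groups and triangle groups]\label{thm_J}
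The assignment $x_i\mapsto t^{i-1}st^{1-i}$ defines a reflection isomorphism from $W$ onto $J\left(\begin{smallmatrix} k&n&m\\ &n&m\end{smallmatrix}\right)$. Its composite $p$ with the quotient map $G\to\Delta$ fits into a central extension
\[
1\longrightarrow\langle c\rangle\longrightarrow W\overset{p}{\longrightarrow}\Delta\longrightarrow 1 .
\]
\end{theorem}

\begin{theorem}[Centers]\label{thm_center}
The center of $W$ is $\langle c\rangle$, and the center of $G$ is $\langle stu\rangle$.
\end{theorem}

In~\cite{Gobet}, the isomorphism with the $J$-group comes from a Reidemeister--Schreier computation in index $nm$. The center is then found using Dyer's theory of reflection subgroups of Coxeter groups, which shows that $W$ determines $\Delta$. If $\Delta$ is infinite, the parameters are read off from its maximal finite subgroups, which are classified by means of results on finite subgroups of Coxeter groups and on conjugacy of parabolic subgroups. If $\Delta$ is finite, they are read off from a table. Haladjian~\cite{Haladjian} has extended the presentation, the description of the center and the classification up to reflection isomorphism to the larger family of $J$-reflection groups, building on these results.

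We prove Theorem~\ref{thm_J} by observing that $G$ is obtained from $W$ by adjoining a central $nm$-th root of $c$. For Theorem~\ref{thm_class} we determine neither the center nor the finite subgroups. Since the fraction $\frac1n+\frac1m=\frac{n+m}{nm}$ is in lowest terms, it is enough to recover the two numbers $k$ and $\frac1k+\frac1n+\frac1m$. The first is the order of the abelianization. The second comes from counting cocycles for one finite quotient, given by a pair of $2\times2$ matrices. This argument has no case distinction and relies on no result from the literature. The only theorem quoted without proof in this note is Poincar\'e's theorem on triangle tilings, which is used for Theorem~\ref{thm_center} alone.

The tools have well-known origins. The matrices are those of~\cite[Section 4]{AA}, taken over a finite field as in Macbeath's work on quotients of triangle groups~\cite{Macbeath}. For $\Delta$, the cocycle count is a special case of a formula of Weil~\cite[Section 6]{Weil} (see also~\cite[Section 2]{LLM}), and is an algebraic form of the Riemann--Hurwitz formula. Euler characteristics and finite quotients preserving the orders of the generators are used to distinguish Fuchsian groups by Bridson, Conder and Reid~\cite[Section 8]{BCR} and by Chan and Styron~\cite{CS}. The latter also recover two cone orders from their sum and product. Central extensions of triangle groups are studied geometrically in~\cite{Milnor}.

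\medskip

Section~\ref{sec_J} proves Theorem~\ref{thm_J} and constructs the finite quotient. Section~\ref{sec_center} deals with the center. Section~\ref{sec_class}, which does not depend on Section~\ref{sec_center}, proves the classification.

\section{Toric reflection groups and their parent $J$-groups}\label{sec_J}

We fix an admissible triple and keep the notation $W$, $G$, $\Delta$, $c$.

\subsection{First properties}

Let $\delta=x_1x_2\cdots x_m\in W$, so that $c=\delta^n$.

\begin{lemma}\label{lem_delta}
We have $x_i\delta=\delta x_{i+m}$ for all $i$. The element $c$ is central in $W$, the $x_i$ are all conjugate in $W$, and the abelianization of $W$ is cyclic of order $k$.
\end{lemma}

\begin{proof}
Both $x_i\delta$ and $\delta x_{i+m}$ are equal to $x_ix_{i+1}\cdots x_{i+m}$. Hence $\delta^n$ commutes with every $x_i$, and the $x_i$ are conjugate because $m$ generates $\mathbb Z/n\mathbb Z$. They therefore have a common image $x$ in the abelianization, where the relations~\eqref{pres_W} reduce to $x^k=1$.
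\end{proof}

The relations $stu=tus=ust$ say exactly that $z=stu$ is central. Eliminating $u=(st)^{-1}z$ from~\eqref{pres_G} gives
\begin{equation}\label{pres_Gz}
G=\langle\, s,t,z\mid z\text{ central},\ s^k=t^n=1,\ (st)^m=z^m\,\rangle,\qquad \Delta=G/\langle z\rangle .
\end{equation}
Note also that if $g,h$ are elements of any group and $g_i=h^{i-1}gh^{1-i}$, then
\begin{equation}\label{telescope}
g_ig_{i+1}\cdots g_{i+m-1}=h^{i-1}(gh)^mh^{1-i-m}.
\end{equation}

\subsection{Adjoining a central root}

Let $\langle\zeta\rangle$ be an infinite cyclic group, and set
\[
E=\big(W\times\langle\zeta\rangle\big)\big/\langle c\,\zeta^{-nm}\rangle .
\]
The central subgroup $\langle c\,\zeta^{-nm}\rangle$ meets the factor $W$ trivially, so $W$ embeds in $E$.

\begin{prop}\label{prop_root}
There is an isomorphism $\varphi\colon E\to G$ with $\varphi(x_i)=t^{i-1}st^{1-i}$ and $\varphi(\zeta)=z$.
\end{prop}

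\begin{proof}
The element $s_i=t^{i-1}st^{1-i}$ depends only on $i$ modulo $n$ and satisfies $s_i^k=1$. By~\eqref{telescope}, the product $s_i\cdots s_{i+m-1}$ equals $z^mt^{-m}$ for every $i$, and its $n$-th power is $z^{nm}$. So $\varphi$ is a well-defined homomorphism, and $\varphi(\delta)=z^mt^{-m}$.

We construct the inverse; it lifts the map written down modulo $c$ in~\cite[Section 3.2]{Gobet}. In $E$, the element $\varepsilon=\delta\zeta^{-m}$ satisfies $\varepsilon^n=1$ and, by Lemma~\ref{lem_delta}, $\varepsilon x_i\varepsilon^{-1}=x_{i-m}$. Choose $\ell$ with $\ell m\equiv-1\pmod n$ and put $\tau=\varepsilon^\ell$. Then
\[
\tau^n=1,\qquad \tau^m=\varepsilon^{-1},\qquad \tau x_i\tau^{-1}=x_{i+1}.
\]
Now~\eqref{telescope}, with $g=x_1$, $h=\tau$ and $i=1$, gives $(x_1\tau)^m=\delta\tau^m=\zeta^m$. By~\eqref{pres_Gz} there is a homomorphism $\psi\colon G\to E$ sending $s,t,z$ to $x_1,\tau,\zeta$. The composite $\psi\varphi$ fixes $\zeta$ and every $x_i$. The composite $\varphi\psi$ fixes $s$ and $z$, and sends $t$ to $\varphi(\varepsilon)^\ell=t^{-\ell m}=t$.
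\end{proof}

From now on we regard $W$ as a subgroup of $G$ by means of $\varphi$. Thus
\begin{equation}\label{product}
G=W\langle z\rangle,\qquad x_1=s,\qquad c=z^{nm}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm_J}]
Since $z$ is central, \eqref{product} shows that $W$ is normal in $G$, and that $G$-conjugacy and $W$-conjugacy agree on $W$. As $W$ contains $s$ and is generated by conjugates of $s$, it is the normal closure of $s$, and the two sets of reflections coincide. Finally $W/\langle c\rangle=E/\langle\zeta\rangle\cong G/\langle z\rangle=\Delta$.
\end{proof}

\subsection{A representation over a finite field}

The next statement provides a quotient of $W$ in which the center $Z(W)$ dies. Its proof does not require knowing $Z(W)$.

\begin{prop}\label{prop_finite}
There is a homomorphism $\rho$ from $\Delta$ onto a finite group $Q$ such that $\rho(s)$, $\rho(t)$, $\rho(st)$ have orders exactly $k$, $n$, $m$, and $\rho\circ p$ is trivial on $Z(W)$.
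\end{prop}

\begin{proof}
Let $F$ be a finite field containing elements $\alpha,\beta,\gamma$ of multiplicative orders $2k,2n,2m$ (adjoin the $2knm$-th roots of unity to a finite field whose characteristic does not divide $2knm$). Set
\[
S=\begin{pmatrix}\alpha^2&1\\0&1\end{pmatrix},\qquad
T=\begin{pmatrix}1&0\\ r&\beta^2\end{pmatrix},\qquad
\text{where } r=\alpha\beta(\gamma+\gamma^{-1})-\alpha^2-\beta^2 .
\]
The matrix $ST$ has determinant $\alpha^2\beta^2$ and trace $\alpha\beta(\gamma+\gamma^{-1})$, hence eigenvalues $\alpha\beta\gamma^{\pm1}$. Thus $S$, $T$, $ST$ each have two distinct eigenvalues, with ratios $\alpha^2$, $\beta^2$, $\gamma^2$. They are therefore diagonalizable, their images in $\mathrm{PGL}_2(F)$ have orders $k,n,m$, and
\[
S^k=T^n=\mathrm{Id},\qquad (ST)^m=(\alpha\beta\gamma)^m\,\mathrm{Id}.
\]
By~\eqref{pres_Gz}, sending $s,t,z$ to $S,T,\alpha\beta\gamma\,\mathrm{Id}$ defines a representation of $G$. It induces a homomorphism $\rho\colon\Delta\to\mathrm{PGL}_2(F)$, whose image we call $Q$.

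An element of $Z(W)$ is central in $G$ by~\eqref{product}, so its matrix $M$ commutes with $S$ and $T$. If $M$ were not scalar, its centralizer among $2\times2$ matrices would be the commutative algebra $F[M]$. But $ST\neq TS$, their upper right entries being $\beta^2$ and $1$. Hence $M$ is scalar.
\end{proof}

\section{The center}\label{sec_center}

In this section only, we use the following consequence of Poincar\'e's theorem (see~\cite[Section 2]{Milnor}). Let $X$ be the sphere, the Euclidean plane or the hyperbolic plane, whichever contains a triangle with angles $\pi/k$, $\pi/n$, $\pi/m$. Then $\Delta$ acts faithfully on $X$ by orientation-preserving isometries. The element $st$ is a rotation through $2\pi/m$ about the third vertex $P$ of the triangle, and it generates the stabilizer of $P$ in $\Delta$.

\begin{proof}[Proof of Theorem~\ref{thm_center}]
Let $w\in Z(W)$ and $g=p(w)$. Since $g$ commutes with $st$, the rotation $st$ fixes $gP$ and has the same oriented angle at $gP$ as at $P$. A second fixed point of $st$ exists only on the sphere, and there the oriented angle is the opposite one, which is different because $m\geq3$. So $gP=P$, that is, $g\in\langle st\rangle$. By Proposition~\ref{prop_finite}, the map $\rho$ is injective on $\langle st\rangle$ and kills $g$. Hence $g=1$ and $w\in\langle c\rangle$. This proves $Z(W)=\langle c\rangle$, and~\eqref{product} gives $Z(G)=Z(W)\langle z\rangle=\langle z\rangle$.
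\end{proof}

\section{The classification}\label{sec_class}

Let $Q$ be a finite group of order $N$. It acts by left multiplication on $\mathbb R[Q]$, preserving the standard scalar product and the hyperplane $V$ of vectors with coordinate sum zero. No non-zero vector of $V$ is fixed by all of $Q$. For $q\in Q$, let $V^q$ be the fixed space of $q$ in $V$, and let $V_q$ be its orthogonal complement in $V$. If $q$ has order $d$, then $\langle q\rangle$ has $N/d$ orbits on $Q$, so
\begin{equation}\label{dims}
\dim V^q=\frac Nd-1,\qquad \dim V_q=N-\frac Nd .
\end{equation}
For a homomorphism $\theta\colon\Gamma\to Q$, let $Z^1(\theta)$ be the vector space of \emph{cocycles}, that is, of maps $f\colon\Gamma\to V$ with $f(gh)=f(g)+\theta(g)f(h)$ for all $g,h\in\Gamma$. This condition says that $g\mapsto(f(g),\theta(g))$ is a homomorphism from $\Gamma$ to $V\rtimes Q$.

\begin{prop}\label{prop_count}
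Let $\rho\colon\Delta\to Q$ be any surjective homomorphism, and let $k_0,n_0,m_0$ be the orders of $\rho(s),\rho(t),\rho(st)$. Then
\[
\dim Z^1(\rho\circ p)=1+N\Big(2-\frac1{k_0}-\frac1{n_0}-\frac1{m_0}\Big).
\]
\end{prop}

\begin{proof}
Let $f\in Z^1(\rho\circ p)$. Expanding $f(gc)=f(cg)$ gives $\rho(p(g))f(c)=f(c)$ for all $g\in W$. Hence $f(c)=0$, and $f$ factors through $W/\langle c\rangle=\Delta$. Thus $Z^1(\rho\circ p)\cong Z^1(\rho)$.

Put $a=\rho(s)$ and $b=\rho(t)$. By~\eqref{pres_D}, the map $f\mapsto(f(s),f(t))$ identifies $Z^1(\rho)$ with the space of pairs $(v,w)\in V\times V$ such that
\[
(v,a)^k=(w,b)^n=(v+aw,ab)^m=1\quad\text{in } V\rtimes Q .
\]
Whenever $q^e=1$ with $e\geq1$, we have $(v,q)^e=(v+qv+\dots+q^{e-1}v,\,1)$, and this sum is $e$ times the orthogonal projection of $v$ to $V^q$. So the three conditions read $v\in V_a$, $w\in V_b$ and $v+aw\in V_{ab}$. In other words, $Z^1(\rho)$ is the kernel of
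\[
V_a\oplus V_b\longrightarrow V/V_{ab},\qquad (v,w)\longmapsto v+aw .
\]
This map is onto. Indeed, $a$ and $b$ generate $Q$, so $(V_a+V_b)^\perp=V^a\cap V^b=0$, and therefore $V_a+aV_b=a(V_a+V_b)=V$. By~\eqref{dims}, the kernel has dimension
\[
\Big(N-\frac N{k_0}\Big)+\Big(N-\frac N{n_0}\Big)-\Big(\frac N{m_0}-1\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_class}]
The implications (3)$\Rightarrow$(2)$\Rightarrow$(1) are trivial. Assume (1), use primes for the objects attached to $(k',n',m')$, and let $\eta\colon W'\to W$ be an isomorphism. Comparing abelianizations gives $k=k'$ by Lemma~\ref{lem_delta}.

Take $\rho\colon\Delta\to Q$ as in Proposition~\ref{prop_finite}. The element $\eta(c')$ is central in $W$, so $\rho\circ p\circ\eta$ kills $c'$. By Theorem~\ref{thm_J}, we can write $\rho\circ p\circ\eta=\rho'\circ p'$ for a surjective homomorphism $\rho'\colon\Delta'\to Q$. The orders $k_0,n_0,m_0$ of $\rho'(s'),\rho'(t'),\rho'(s't')$ divide $k',n',m'$ respectively. Composition with $\eta$ is an isomorphism from $Z^1(\rho\circ p)$ to $Z^1(\rho'\circ p')$. Computing both dimensions with Proposition~\ref{prop_count}, we obtain
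\[
\frac1k+\frac1n+\frac1m=\frac1{k_0}+\frac1{n_0}+\frac1{m_0}\geq\frac1{k'}+\frac1{n'}+\frac1{m'} .
\]
Exchanging $W$ and $W'$ gives the reverse inequality. As $k=k'$, it follows that
\[
\frac{n+m}{nm}=\frac{n'+m'}{n'm'} .
\]
Both fractions are in lowest terms, because $\gcd(n,m)=\gcd(n',m')=1$. So the pairs $n<m$ and $n'<m'$ have the same sum and the same product, and they are equal.
\end{proof}

\begin{rmq}
If $\eta\colon W'\to W$ is only assumed surjective, then $\eta(c')$ is still central and composition with $\eta$ is still injective on cocycles. The same argument then shows that $k$ divides $k'$ and that $\frac1k+\frac1n+\frac1m\geq\frac1{k'}+\frac1{n'}+\frac1{m'}$. In particular, two toric reflection groups which are quotients of each other have the same parameters.
\end{rmq}

\end{document}
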